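\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{dfn*}{Definition}
\theoremstyle{remark}
\newtheorem*{example*}{Example}
\newtheorem*{rmk*}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\heading}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip\noindent\ignorespaces}

\begin{document}

\title{Patterns in Random Permutations: a Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
How large is a given linear combination of the $k!$ pattern densities in a random permutation of size~$n$? Even-Zohar split these combinations into $k$ orthogonal subspaces, defined by representations of~$S_k$. He proved that the $r$th subspace has order exactly $n^{-r/2}$, and that different subspaces are asymptotically uncorrelated.

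We give a short, finite proof. Counting the ways to glue two patterns expresses every second moment as a sum of traces, and Vandermonde's identity shows that the leading trace is positive.

The same formula shows that matrix elements of representations diagonalize the limiting second moments for every~$k$. This had been verified by computer for $k \leq 6$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The \emph{pattern} of a sequence $a$ of $k$ distinct numbers is the permutation $\pat(a) \in S_k$ obtained by replacing each number with its rank. An \emph{occurrence} of $\sigma \in S_k$ in $\pi \in S_n$ is a set of $k$ positions where the entries of $\pi$, read from left to right, have pattern~$\sigma$. Let $N_\sigma(\pi)$ be the number of occurrences. The \emph{$k$-profile} of $\pi$ lists the densities of all patterns,
$$ \bP_k(\pi) \;=\; \left( N_\sigma(\pi) \big/ \tbinom{n}{k} \right)_{\sigma \in S_k} \;\in\; \R^{k!} . $$

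\begin{example*}
In $\pi = 2\,4\,1\,3$, the patterns $123$ and $321$ have density~$0$, and each of the other four has density~$\tfrac14$.
\end{example*}

Fix $k$, and write $\bP_{kn}$ for the $k$-profile of a uniformly random $\pi \in S_n$. For $k \geq 2$, each coordinate fluctuates at scale $1/\sqrt{n}$ and is asymptotically normal~\cite{bona}. The leading covariances were computed by Burstein and H\"ast\"o~\cite{burstein, bh}. Janson, Nakamura and Zeilberger~\cite{jnz} proved joint normality, and found that the limit occupies only $(k-1)^2$ of the $k!$ dimensions.

Even-Zohar~\cite{ez} determined the scale in all the remaining directions. His answer uses a decomposition
$$ \R^{k!} \;=\; V_0 \oplus V_1 \oplus \dots \oplus V_{k-1} , $$
orthogonal for the standard inner product. Here $V_r$ comes from the simple representations of $S_k$ whose Young diagrams have $r$ boxes below the first row; the definition is recalled in Section~\ref{back}. Our purpose is to give a simpler proof of his main theorem.

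\begin{thm}[{\cite[Theorem 1]{ez}}]
\label{order}
For every $0 \leq r < k$ and every nonzero $\bv \in V_r$ there is a constant $C_\bv > 0$ such that
$$ n^r \, E\left[ \langle \bv, \bP_{kn} \rangle^2 \right] \;\xrightarrow{\; n \to \infty \;}\; C_\bv . $$
\end{thm}

Its companion follows from the same computation. Let $\Pi_r$ be the orthogonal projection onto~$V_r$.

\begin{thm}[{\cite[Theorem 2]{ez}}]
\label{cross}
If $0 \leq r < s < k$, then
$$ n^{(r+s)/2} \, E\left[ (\Pi_r \bP_{kn}) (\Pi_s \bP_{kn})^T \right] \;\xrightarrow{\; n \to \infty \;}\; \mathbf{0} . $$
\end{thm}

The delicate point is that $C_\bv \neq 0$. The proof in~\cite{ez} generates $\pi$ from random points in a square, treats $\langle \bv, \bP_{kn} \rangle$ as a U-statistic, and conditions its kernel on $r$ points. The conditional kernel is symmetrized into an average over two-sided cosets. One then selects a coset with nonzero sum, restricts to a region adapted to it, expands the kernel there as a polynomial in the spacings of the points, and checks that this polynomial survives the linear constraints on the spacings. We know of no other proof for general~$r$. Schein's recent verification of the first-order case~\cite[Lemma~5]{schein} also goes through the conditional kernel and its polynomial expansion.

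We replace this whole analysis by a count. To glue two patterns along $t$ entries, one merges their positions and, independently, merges their values. Both steps are counted by the same matrix~$B$, so pairs of occurrences that share $t$ entries contribute a trace $\tr(X^T B X B)$ to the second moment. Here $X$ is the matrix by which $\bv$ acts on $t$-tuples. Vandermonde's identity gives $B = LL^T$, where $L$ contains the identity matrix among its columns. Hence
$$ \tr\left(X^T B X B\right) \;=\; \|L^T X L\|^2 \;\geq\; \|X\|^2 , $$
and no cancellation is possible. It remains to find the first $t$ with $X \neq 0$, which is done by the pigeonhole principle. The argument gives $C_\bv$ explicitly, and the exact second moments for every~$n$. From representation theory it takes only complete reducibility, orthogonality of matrix elements, and the definition of the Specht modules.

Several ingredients have earlier sources. Sorting pairs of subsets by their overlap goes back at least to Hoeffding~\cite{hoeffding}, and underlies~\cite{ez} as well. For overlap $t=1$, the matrix $B$ and the trace appear in~\cite[Section~4]{bh}, where positivity is deduced from the eigenvalues of~$B$. Our count extends theirs to every overlap. Gluings of patterns are the terms of Vargas's superinfiltration product~\cite{vargas}, and merged words play a similar role in the study of subword statistics by Even-Zohar, Lakrec and Tessler~\cite{elt}. The factorization of $B$ is the classical one of the Pascal matrix~\cite{es}, taken in several variables. Lemma~\ref{tuples} is known, and we include its proof.

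Section~\ref{back} sets up the notation, and Section~\ref{proofs} proves both theorems with all their lemmas. The last two sections are not needed for these proofs. Section~\ref{diag} extends the diagonalization in~\cite{ez} from $k \leq 6$ to all~$k$, and Section~\ref{apps} tries the formula on three rank statistics.

\section{Background}
\label{back}

We define the spaces $V_r$ and the two matrices that appear in the trace. Throughout, $[k] = \{1,\dots,k\}$, and $\|X\|^2 = \tr(X^TX)$ is the sum of the squared entries of a real matrix~$X$.

\heading{Representations of the Symmetric Group}
The facts in this part and the next are standard, see~\cite[Chapters 1--2]{sagan} and~\cite[Lectures 1--4]{fh}. They hold over~$\R$.

Let $\lambda = (\lambda_1 \geq \lambda_2 \geq \cdots)$ be a partition of $k$, written $\lambda \vdash k$. A \emph{tableau} $T$ of shape $\lambda$ arranges the elements of $[k]$ in left-justified rows of lengths $\lambda_1, \lambda_2, \dots$, so it has $\lambda_1$ columns. Forgetting the order within each row gives the \emph{tabloid}~$\{T\}$. Let $Q_T \leq S_k$ be the subgroup that preserves each column, and let
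$$ \kappa_T \;=\; \sum_{\sigma \in Q_T} \sign(\sigma)\, \sigma . $$
The group $S_k$ acts on formal linear combinations of tabloids of shape~$\lambda$. The \emph{Specht module} $\rho^\lambda$ is the subrepresentation generated by the nonzero vector $\kappa_T\{T\}$. Since $\kappa_T^2 = |Q_T|\,\kappa_T$, the element $\kappa_T$ does not annihilate~$\rho^\lambda$. The $\rho^\lambda$ form a complete list of the simple representations of $S_k$, and every representation is a direct sum of simple ones.

\heading{The Decomposition $V_0 \oplus \dots \oplus V_{k-1}$}
If a representation is given by matrices $R(\sigma)$, its \emph{matrix elements} are the vectors $\mathbf{R}_{ij} = (R_{ij}(\sigma))_{\sigma \in S_k} \in \R^{k!}$. Their span does not depend on the basis. Let $W_\lambda$ be this span for~$\rho^\lambda$. Then $\R^{k!}$ is the orthogonal direct sum of the~$W_\lambda$.

\begin{dfn*}
For $0 \leq r < k$, let $V_r$ be the sum of the $W_\lambda$ with $k - \lambda_1 = r$.
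\end{dfn*}

Putting an arbitrary representation in block diagonal form shows that its matrix elements span the sum of those $W_\lambda$ for which $\rho^\lambda$ occurs in it.

\heading{Tuples}
For $0 \leq t \leq k$, let $\Omega_t$ be the set of tuples $a = (a_1,\dots,a_t)$ of distinct elements of~$[k]$. In particular, $\Omega_0$ consists of the empty tuple. The group acts by $\sigma a = (\sigma(a_1),\dots,\sigma(a_t))$. Let $A_t(\sigma)$ be the permutation matrix of this action, whose $(a,b)$ entry is $1$ when $a = \sigma b$. For $\bv \in \R^{k!}$, put
$$ A_t(\bv) \;=\; \sum_{\sigma \in S_k} v_\sigma A_t(\sigma) . $$

\begin{lemma}
\label{tuples}
Let $\bv \in V_r$ be nonzero. Then $A_t(\bv) = 0$ if and only if $t < r$.
\end{lemma}

This is a form of Young's rule. Equivalent statements are \cite[Theorem~7]{efp} and~\cite[Lemma~3]{ez}. In Section~\ref{proofs} we derive it from the definition of $\rho^\lambda$ by the classical column argument.

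\heading{Merging Two Orders}
A tuple $a \in \Omega_t$ cuts the rest of $[k]$ into $t+1$ \emph{gaps}, possibly empty. Denote their sizes from left to right by $g(a) = (g_0(a), \dots, g_t(a))$. These add up to $k-t$, and $a$ is determined by $\pat(a)$ and~$g(a)$.

Given $a,a' \in \Omega_t$, take two copies of the ordered set $[k]$, and identify $a_i$ in the first with $a'_i$ in the second, for every~$i$. Let $B_t(a,a')$ be the number of linear orders on the resulting $2k-t$ elements that extend both copies. If $\pat(a) \neq \pat(a')$ there are none. Otherwise, such an order amounts to an interleaving of each pair of corresponding gaps. Thus $B_t$ is the symmetric matrix
\begin{equation}
\label{merge}
B_t(a,a') \;=\; \mathbf{1}_{\pat(a) = \pat(a')} \; \prod_{i=0}^{t} \binom{g_i(a) + g_i(a')}{g_i(a)} .
\end{equation}

\begin{example*}
For $k=6$, the tuples $a = (5,2)$ and $a' = (4,3)$ both have pattern $21$. Their gaps are $(1,2,1)$ and $(2,0,2)$, so $B_2(a,a') = 3 \cdot 1 \cdot 3$.
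\end{example*}

\begin{lemma}
\label{positive}
Every real $\Omega_t \times \Omega_t$ matrix $X$ satisfies $\tr(X^T B_t X B_t) \geq \|X\|^2$.
\end{lemma}

\section{Proofs}
\label{proofs}

Both theorems are read off from one identity. Define the weights
$$ w_t(n) \;=\; \frac{\binom{n}{2k-t}}{t!\,(2k-t)!\,\binom{n}{k}^2} \,, \qquad\quad c_t \;=\; \lim_{n \to \infty} n^t w_t(n) \;=\; \frac{k!^2}{t!\,(2k-t)!^2} \,. $$

\begin{lemma}
\label{gluing}
For all $n \geq k$ and $\bu, \bv \in \R^{k!}$,
\begin{equation}
\label{trace}
E\left[ \langle \bu, \bP_{kn} \rangle \langle \bv, \bP_{kn} \rangle \right] \;=\; \sum_{t=0}^{k} w_t(n) \, \tr\left( A_t(\bu)^T B_t \, A_t(\bv) \, B_t \right) .
\end{equation}
\end{lemma}

\begin{proof}
By bilinearity, we may take $\bu$ and $\bv$ to be coordinate vectors $\be_\sigma$ and~$\be_{\sigma'}$. The product $N_\sigma N_{\sigma'}$ counts pairs $(J,J')$ of an occurrence of $\sigma$ and an occurrence of~$\sigma'$. Sort them by $t = |J \cap J'|$ and by $J \cup J'$. There are $\binom{n}{2k-t}$ possible unions, and the pattern of $\pi$ on each one is uniform in~$S_{2k-t}$. Therefore
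$$ E\left[ N_\sigma N_{\sigma'} \right] \;=\; \sum_{t=0}^k \binom{n}{2k-t} \frac{m_t}{t!\,(2k-t)!} \,, $$
where $m_t$ is the number of \emph{gluings}: a permutation in $S_{2k-t}$, an occurrence of $\sigma$ and one of $\sigma'$ that together cover it, and a numbering of their $t$ common entries.

A gluing determines $b,b' \in \Omega_t$, where the $i$th common entry stands in place $b_i$ of the first occurrence and in place $b'_i$ of the second. Its value then has rank $\sigma(b_i)$ in the first and $\sigma'(b'_i)$ in the second. Given $b$ and $b'$, a gluing is the same as a pair of linear orders on the $2k-t$ entries, one by position and one by value, each extending the corresponding orders of $\sigma$ and~$\sigma'$. There are $B_t(b,b')$ choices for the former and $B_t(\sigma b, \sigma' b')$ for the latter. Hence
$$ m_t \;=\; \sum_{b,b' \in \Omega_t} B_t(\sigma b, \sigma' b') \, B_t(b,b') \;=\; \tr\left( A_t(\sigma)^T B_t \, A_t(\sigma') \, B_t \right) . $$
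Dividing by $\binom{n}{k}^2$ gives~\eqref{trace}.
\end{proof}

\heading{Proof of Theorem~\ref{order}}
Take $\bu = \bv$ in~\eqref{trace}. The terms with $t<r$ vanish by Lemma~\ref{tuples}, and those with $t>r$ are $O(n^{-r-1})$. So the limit exists, and equals
$$ C_\bv \;=\; c_r \tr\left( A_r(\bv)^T B_r \, A_r(\bv) \, B_r \right) \;\geq\; c_r \, \|A_r(\bv)\|^2 \;>\; 0 , $$
by Lemmas~\ref{positive} and~\ref{tuples} respectively. \qed

\heading{Proof of Theorem~\ref{cross}}
The $(\sigma,\sigma')$ entry of $E[(\Pi_r \bP_{kn}) (\Pi_s \bP_{kn})^T]$ is given by~\eqref{trace} with $\bu = \Pi_r \be_\sigma$ and $\bv = \Pi_s \be_{\sigma'}$. The terms with $t<s$ vanish by Lemma~\ref{tuples}, so this entry is $O(n^{-s}) = o(n^{-(r+s)/2})$. \qed

\heading{Proof of Lemma~\ref{tuples}}
The entries of $A_t(\bv)$ are the inner products of $\bv$ with the matrix elements of the representation~$A_t$. So it suffices to show that these span the sum of the $V_s$ with $s \leq t$. In other words, we need that $\rho^\lambda$ occurs in $A_t$ exactly when $k - \lambda_1 \leq t$.

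Suppose $k - \lambda_1 \leq t$. Given $a \in \Omega_t$, write its first $k-\lambda_1$ entries successively into the rows of $\lambda$ below the first, and put all other numbers in the first row. This maps $\Omega_t$ onto the tabloids of shape $\lambda$, and commutes with~$S_k$. So the representation on tabloids, which contains $\rho^\lambda$, is a quotient of~$A_t$. Hence $\rho^\lambda$ occurs in~$A_t$.

Suppose $k - \lambda_1 > t$, and let $T$ be a tableau of shape~$\lambda$. Any $a \in \Omega_t$ omits $k-t > \lambda_1$ numbers, so two of these share a column of~$T$. Their transposition $\tau \in Q_T$ fixes $a$, and thus $\kappa_T\, a = \kappa_T \tau a = -\kappa_T\, a$. So $\kappa_T$ annihilates $A_t$. It does not annihilate $\rho^\lambda$, which therefore does not occur. \qed

\heading{Proof of Lemma~\ref{positive}}
Apply Vandermonde's identity $\binom{p+q}{p} = \sum_{j} \binom{p}{j}\binom{q}{j}$ to each factor of~\eqref{merge}. This gives $B_t = LL^T$, where
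$$ L\big(a,(\tau,h)\big) \;=\; \mathbf{1}_{\pat(a) = \tau} \, \prod_{i=0}^t \binom{g_i(a)}{h_i} , \qquad \tau \in S_t, \;\; h \in \{0,\dots,k-t\}^{t+1} . $$
For $b \in \Omega_t$, the column $(\pat(b), g(b))$ of $L$ is the coordinate vector~$\be_b$. Indeed, its entry in row $b$ is~$1$. A nonzero entry in row $a$ requires $\pat(a) = \pat(b)$ and $g_i(a) \geq g_i(b)$ for all~$i$, which forces $a=b$ since both lists of gaps add up to~$k-t$. Consequently $X$ is a submatrix of $L^T X L$, and
$$ \tr\left(X^T B_t X B_t\right) \;=\; \|L^T X L\|^2 \;\geq\; \|X\|^2 . $$
This proves the lemma, and completes the proofs of both theorems. \qed

\section{Diagonalization}
\label{diag}

Following~\cite{ez}, rescale each component of the profile and pass to the limit:
$$ \tilde{\bP}_{kn} \;=\; \sum_{r=0}^{k-1} n^{r/2}\, \Pi_r \bP_{kn} \,, \qquad\quad M_k \;=\; \lim_{n \to \infty} E\left[ \tilde{\bP}_{kn} \tilde{\bP}_{kn}^T \right] . $$
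For $k \leq 6$, a computer calculation in \cite[Proposition~5]{ez} shows that $M_k$ is diagonalized by the matrix elements of suitably chosen representations. The trace formula proves this for all~$k$, and shows that the eigenvalues factor. Write $d_\lambda = \dim \rho^\lambda$.

\begin{prop}
\label{diagonal}
For every $k$ and $\lambda \vdash k$, there are orthogonal matrices $R^\lambda(\sigma)$ realizing $\rho^\lambda$, and positive numbers $\gamma^\lambda_1, \dots, \gamma^\lambda_{d_\lambda}$, such that
$$ M_k \, \mathbf{R}^\lambda_{ij} \;=\; \gamma^\lambda_i \gamma^\lambda_j \; \mathbf{R}^\lambda_{ij} \qquad \text{for all } 1 \leq i,j \leq d_\lambda . $$
\end{prop}

Here we also use \emph{Pieri's rule} \cite[\S4.3]{fh}. For $\mu \vdash r$, let $S_r \times S_{k-r}$ act on $\rho^\mu$ through its first factor, and let $\mathrm{Ind}\,\rho^\mu$ be the induced representation of~$S_k$. The rule says that $\mathrm{Ind}\,\rho^\mu$ consists of one copy of $\rho^\lambda$ for each $\lambda \vdash k$ with $\lambda_1 \geq \mu_1 \geq \lambda_2 \geq \mu_2 \geq \cdots$.

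\begin{proof}
By Theorem~\ref{cross}, $M_k$ preserves each~$V_r$. Fix~$r$. By Lemmas~\ref{tuples} and~\ref{gluing},
\begin{equation}
\label{limit}
\bu^T M_k \bv \;=\; c_r \tr\left( A_r(\bu)^T B_r \, A_r(\bv) \, B_r \right) \qquad \text{for } \bu,\bv \in V_r .
\end{equation}

The group $S_r$ acts on $\Omega_r$ by reordering the entries of a tuple. This action commutes with $S_k$, and by~\eqref{merge} also with~$B_r$. The orderings of $[r]$ span the two-sided regular representation $\bigoplus_{\mu \vdash r} \rho^\mu \otimes \rho^\mu$ of~$S_r$. Inducing it gives, as representations of $S_k \times S_r$,
$$ \R^{\Omega_r} \;\cong\; \bigoplus_{\mu \vdash r} \, (\mathrm{Ind}\,\rho^\mu) \otimes \rho^\mu . $$
Consider the partitions $\lambda$ with $\lambda_1 = k-r$. Since $\lambda_2 + \lambda_3 + \dots = r$, Pieri's rule allows only $\mu = \bar\lambda := (\lambda_2,\lambda_3,\dots)$. So the copies of $\rho^\lambda$ in $\R^{\Omega_r}$ span a subspace $H_\lambda \cong \rho^\lambda \otimes \rho^{\bar\lambda}$, and these subspaces are mutually orthogonal. An invariant inner product on a simple representation is unique up to scale. We may therefore identify $H_\lambda$ isometrically with $\R^{d_\lambda} \otimes \R^{d_{\bar\lambda}}$, with each group acting orthogonally on its own factor.

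Distinct $\lambda$ have distinct $\bar\lambda$, and $\rho^{\bar\lambda}$ remains simple over~$\mathbb{C}$. By Schur's lemma for $S_r$, the block of $B_r$ between $H_\lambda$ and $H_{\lambda'}$ is zero if $\lambda \neq \lambda'$, and has the form $G_\lambda \otimes I$ if $\lambda = \lambda'$. The proof of Lemma~\ref{positive} shows that $B_r$ is positive definite, and hence so is~$G_\lambda$. Let $R^\lambda$ be $\rho^\lambda$ written in an orthonormal eigenbasis of $G_\lambda$, with eigenvalues $\theta^\lambda_i > 0$.

By the Schur orthogonality relations, the vectors $\bv^\lambda_{ij} = \sqrt{d_\lambda/k!}\;\mathbf{R}^\lambda_{ij}$ form an orthonormal basis of~$V_r$. By the same relations, $A_r(\bv^\lambda_{ij})$ equals $\sqrt{k!/d_\lambda}\; \be_i \be_j^T \otimes I$ on $H_\lambda$ and vanishes on~$H_\lambda^\perp$. Substituting in~\eqref{limit},
$$ (\bv^\lambda_{ij})^T M_k \, \bv^{\lambda'}_{i'j'} \;=\; \delta_{\lambda\lambda'}\,\delta_{ii'}\,\delta_{jj'} \; \frac{c_r\, k!\, d_{\bar\lambda}}{d_\lambda} \; \theta^\lambda_i \theta^\lambda_j . $$
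This is the claim, with $\gamma^\lambda_i = \theta^\lambda_i \sqrt{c_r\, k!\, d_{\bar\lambda}/d_\lambda}$.
\end{proof}

\begin{rmk*}
Question~6 of~\cite{ez} asks for more, namely an explicit construction of such matrices with entries in a specified multiquadratic field. Proposition~\ref{diagonal} gives existence over $\R$, and we do not address the field of definition.
\end{rmk*}

\section{Applications}
\label{apps}

Formula~\eqref{trace} can be evaluated by hand in small cases. As a check on its constants, we recover three known variances under the hypothesis of independence.

\heading{Rank Correlation}
Kendall's $\tau$~\cite{kendall} is $\langle \bv, \bP_{2n} \rangle$ for $\bv = (1,-1) \in V_1$. Here
$$ A_1(\bv) = A_2(\bv) = \begin{pmatrix} 1 & -1 \\ -1 & 1 \end{pmatrix}, \qquad B_1 = \begin{pmatrix} 2 & 1 \\ 1 & 2 \end{pmatrix}, \qquad B_2 = I . $$
Both traces equal $4$, so
$$ E[\tau^2] \;=\; 4\,w_1(n) + 4\,w_2(n) \;=\; \frac{2(2n+5)}{9n(n-1)} . $$

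\heading{Circular Rank Correlation}
The statistic $\Delta$ of Fisher and Lee~\cite{fl} has $k=3$ and $\bv = (\sign \sigma)_\sigma \in V_2$. For $t \in \{2,3\}$, each $a \in \Omega_t$ begins a unique permutation in~$S_3$. Let $x_a$ be its sign. Then $A_t(\bv) = \bx\bx^T$, and the trace is $(\bx^T B_t \bx)^2$. The matrix $B_2$ has two $3 \times 3$ blocks, each with $2$ on the diagonal and $1$ elsewhere, which gives $\bx^T B_2 \bx = 8$. Since $B_3 = I$,
$$ E[\Delta^2] \;=\; 64\,w_2(n) + 36\,w_3(n) \;=\; \frac{2}{(n-1)(n-2)} . $$

\heading{A Rank Independence Test}
The statistic $t^*$ of Bergsma and Dassios~\cite{bd} has $k=4$. Its vector $\bv \in V_2$ equals $\tfrac23$ on the eight permutations that preserve the partition $\{\{1,2\},\{3,4\}\}$, and $-\tfrac13$ on the others. One finds $A_2(\bv) = \tfrac13 \bx\bx^T$, where $x_a = 2$ if $\{a_1,a_2\}$ is a block of that partition and $x_a = -1$ otherwise. From~\eqref{merge}, $\bx^T B_2 \bx = 72$. As $c_2 = \tfrac{1}{1800}$,
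$$ n^2 E\left[(t^*)^2\right] \;\xrightarrow{\; n \to \infty \;}\; \frac{24^2}{1800} \;=\; \frac{8}{25} , $$
which is the variance of the limit law found in~\cite{nwd}.

\end{document}
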